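\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A sharp flat extension theorem for quasi-flat moment matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the flat extension theorem of Curto and Fialkow, a positive semidefinite moment matrix with $\rk M_d=\rk M_{d-1}$ comes from a finitely atomic measure. We extend this theorem to an arbitrary rank increase $k=\rk M_d-\rk M_{d-1}$, in any degree $d\geq 2$ and any number of variables. The moment functional is the sum, with ranks adding, of a finitely atomic measure and a positive remainder that involves at most $3k$ homogeneous variables, and at most $2k$ if $d=2$. Both constants are optimal. The proof goes through flat bilinear maps. It also gives a stopping criterion for the Lasserre hierarchy and a sharp extension of Cartan's theorem on exteriorly orthogonal quadratic forms.
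\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be a linear functional on the real polynomials of degree at most $2d$ in $n$ variables, and suppose that $L$ is nonnegative on squares. Denote by $r_j$ the rank of its moment matrix of order $j$. The flat extension theorem of Curto and Fialkow (\cite{CF1}, \cite{CF2}) says that if $r_d=r_{d-1}$, then $L$ is integration against a measure with exactly $r_d$ atoms. This is the basic existence theorem in the truncated moment problem. It is also the standard way to certify that a relaxation in polynomial optimization is exact (\cite{Las}, \cite{HL}).

It is natural to ask how much of the theorem survives when the rank increase
$$k=r_d-r_{d-1}$$
is positive but small. Curto, El Kouraimi, Idrissi and Zerouali (\cite{CEIZ}) call such data \emph{$k$-quasi-flat}. They propose to study the moment problem according to the value of $k$, and they treat the case $n=2$, $k=1$. A representing measure need not exist even then. In fact, examples of Blekherman (\cite{Bl}) show that it may be impossible to subtract a single point mass from $L$ without losing positivity.
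\bigskip

In this paper we determine, for all $n$, $d$ and $k$, how many variables this failure can occupy. We show that $L$ is a finitely atomic measure plus a positive functional in at most $3k$ homogeneous variables, or $2k$ when $d=2$ (Theorem \ref{thm_main}). In particular, at least $r_1-3k$ point masses can always be split off. The bounds do not depend on $n$ or on the rank, and the constants $3$ and $2$ cannot be lowered (Proposition \ref{prop_sharp}). For $k=0$ the remainder vanishes, and we recover the measure of Curto and Fialkow.
\bigskip

The link with linear algebra is the following. After homogenizing, multiplication of linear forms by forms of degree $d-1$ is a bilinear map with values in a Euclidean space, and it satisfies
$$\ip{ab}{a'b'}=\ip{ab'}{a'b}.$$
This is the Gauss equation of a flat submanifold, studied by Cartan (\cite{Ca}) and Moore (\cite{Mo}). The point masses that can be subtracted from $L$ correspond to components of rank one of this map. So we have to bound the size of a flat bilinear map that has no such component (Theorem \ref{thm_flat}).

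To do this, we use zero divisors to put the multiplication table in block triangular form (Section \ref{sec_stair}). If there are many variables compared with $k$, then many diagonal blocks are as small as possible. Each of these blocks carries a family of self-adjoint operators, and a commuting family produces a point mass (Section \ref{sec_tight}). In Section \ref{sec_main} we show that at most $k$ of the families can fail to commute.

\subsubsection*{Notation and conventions.}
All vector spaces are real and finite-dimensional. We write $\mathcal{P}_j$ for the polynomials of degree at most $j$ in $x_1,\dots,x_n$, and $R_j$ for the forms of degree $j$ in $x_0,\dots,x_n$. A linear functional on $\mathcal{P}_{2d}$ or $R_{2d}$ is \emph{positive} if it is nonnegative on squares. Evaluation at $z\in\R^n$ is denoted by $\delta_z$, and evaluation of forms at $\zeta\in\R^{n+1}$ by $\ev_\zeta$. If a bilinear map is written as a product, then $A'B'$ denotes the span of all $ab$ with $a\in A'$ and $b\in B'$. Throughout, $d\geq 2$, and
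$$c_d=2\ \text{ if } d=2,\qquad c_d=3\ \text{ if } d\geq 3.$$

\section{Moment matrices with small rank increase}

\subsection{The theorems of Curto--Fialkow and Cartan}\

\bigskip

Let $L$ be a positive functional on $\mathcal{P}_{2d}$. For $j\leq d$, the \emph{moment matrix} $M_j(L)$ is the matrix of the bilinear form $(f,g)\mapsto L(fg)$ on $\mathcal{P}_j$. We put $r_j(L)=\rk M_j(L)$.

\begin{theorem}[Curto--Fialkow]\label{thm_cf}
If $L$ is positive and $r_d(L)=r_{d-1}(L)$, then $L=\sum_{i=1}^{r_d(L)}\lambda_i\delta_{z_i}$ with $\lambda_i>0$ and $z_i\in\R^n$.
\end{theorem}

There is a much older statement of the same kind in differential geometry. We need the following notions, the first of which is taken from \cite{Mo}.

\begin{definition}\label{def_flat}
Let $A$, $B$ be vector spaces and let $H$ be a Euclidean space. A bilinear map $A\times B\to H$, $(a,b)\mapsto ab$, is \emph{flat} if
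\begin{equation}\label{eq_flat}
\ip{ab}{a'b'}=\ip{ab'}{a'b}\qquad\text{for all } a,a'\in A,\ b,b'\in B.
\end{equation}
It is \emph{regular} if $aB\neq0$ and $Ab\neq0$ for all nonzero $a\in A$ and $b\in B$. It is \emph{nondegenerate} if it is regular and $AB=H$. It is \emph{symmetric} if $A=B$ and $ab=ba$.
\end{definition}

\begin{definition}
The \emph{excess} of a nondegenerate flat map is $\dim H-\dim B$. An \emph{atom} is a unit vector $\eta\in H$ for which there are $\lambda\in A^*$ and $\mu\in B^*$ with $\ip{ab}{\eta}=\lambda(a)\mu(b)$ for all $a,b$.
\end{definition}

The excess is never negative (Lemma \ref{lemma_reg}). Cartan's theorem describes the extreme case.

\begin{theorem}[Cartan \cite{Ca}]\label{thm_cartan}
If a nondegenerate symmetric flat map has excess $0$, then $H$ has an orthonormal basis of atoms.
\end{theorem}

Neither theorem is used below.

\subsection{Earlier work beyond the flat case}\

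\bigskip

Several sufficient conditions for the existence of a measure go beyond Theorem \ref{thm_cf}. Laurent and Mourrain (\cite{LM}) replace $\mathcal{P}_{d-1}$ by a more general span of monomials, but still require equality of ranks. L\'opez Quijorna (\cite{LQ}) treats the case in which the multiplication operators, compressed to $\mathcal{P}_{d-1}$, commute. Blekherman (\cite{Bl}) shows that a positive functional on $R_{2d}$ is a sum of point evaluations if its rank is less than $3d-2$ for $d\geq3$, or less than $6$ for $d=2$. This is a condition on $r_d$ itself, whereas we let $r_d$ be arbitrarily large. We will need the examples that show his bound to be sharp.

For a functional $\ell$ on $R_{2d}$, let $I(\ell)$ be its Gorenstein ideal. In degree $j\leq 2d$ it consists of the forms $f$ with $\ell(fR_{2d-j})=0$.

\begin{theorem}[{\cite[Theorem 2.1]{Bl}}]\label{thm_bl}
For $d\geq3$ there is a positive functional $\ell$ on ternary forms of degree $2d$ such that $I(\ell)$ is a complete intersection of degrees $(3,d,d)$. There is a positive functional $\ell$ on quartic forms in four variables such that $I(\ell)$ is a complete intersection of four quadrics.
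\end{theorem}

On the geometric side, Morvan (\cite{Mor}) has recently examined Cartan's theorem for other values of $\dim A$ and $\dim H$, and finds that it extends for some values and fails for others.

Flat maps are also a real counterpart of quantum states with positive partial transpose. There the case of excess $0$ is a theorem of Horodecki, Lewenstein, Vidal and Cirac (\cite{HLVC}), and the ranks of extreme states are studied in \cite{LMS} and \cite{CD}. Two devices that we use are familiar from that subject: finding product vectors in a kernel, and subtracting rank one terms so that the rank drops.

\subsection{New results}\label{sec_new}\

\bigskip

Our main result is the following.

\begin{theorem}\label{thm_main}
Let $L$ be a positive functional on $\mathcal{P}_{2d}$, and let $k=r_d(L)-r_{d-1}(L)$. Then
$$L=\sum_{i=1}^{s}\lambda_i\delta_{z_i}+L',$$
where the $\lambda_i$ are positive, the $z_i\in\R^n$ are distinct, $L'$ is a positive functional, and:
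\begin{enumerate}
\item[(a)] $r_d(L)=s+r_d(L')$;
\item[(b)] there is a subspace $W\subseteq\mathcal{P}_1$ of codimension at most $c_dk$ such that $L'(wq)=0$ for all $w\in W$ and $q\in\mathcal{P}_{2d-1}$;
\item[(c)] among the $z_i$ there are at least $r_1(L)-c_dk$ affinely independent points.
\end{enumerate}
\end{theorem}

Part (b) is what we mean by saying that $L'$ involves at most $c_dk$ homogeneous variables. If $k=0$, then $W=\mathcal{P}_1$ and $L'=0$. For $k>0$ the theorem does not decide whether $L$ has a representing measure. It confines the obstruction to a number of variables that depends only on $k$.

Theorem \ref{thm_main} is a consequence of a statement about flat maps.

\begin{theorem}\label{thm_flat}
Let $A\times B\to H$ be a nondegenerate flat map of excess $k$ that has no atom. Then:
\begin{enumerate}
\item[(a)] $\dim A\leq 3k$;
\item[(b)] if the map is symmetric, $\dim A\leq 2k$.
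\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm_flat} in Sections \ref{sec_flat} and \ref{sec_main}. First we deduce the main result from it.
\bigskip

{\it Proof of Theorem \ref{thm_main} assuming Theorem \ref{thm_flat}.}

{\it Step 1.} Let $\ell$ be any positive functional on $R_{2d}$. Put
$$A(\ell)=R_1/I(\ell)_1,\qquad B(\ell)=R_{d-1}/I(\ell)_{d-1},\qquad H(\ell)=R_d/I(\ell)_d .$$
We write $[g]$ for the class of $g$ in $H(\ell)$. The formula $\ip{[f]}{[g]}=\ell(fg)$ makes $H(\ell)$ a Euclidean space. Multiplication $A(\ell)\times B(\ell)\to H(\ell)$ is flat, since both sides of \eqref{eq_flat} equal $\ell(aa'bb')$. It is nondegenerate by the definition of $I(\ell)$, and it is symmetric if $d=2$.

Suppose that $\eta$ is an atom of this map, with factors $\lambda$ and $\mu$. Viewed on $R_1$, the functional $\lambda$ is evaluation at some $\zeta\in\R^{n+1}\setminus\{0\}$. The nonzero functional $g\mapsto\ip{[g]}{\eta}$ on $R_d$ vanishes on $vR_{d-1}$ whenever $v\in R_1$ and $v(\zeta)=0$. These spaces span the hyperplane of forms that vanish at $\zeta$. After rescaling $\zeta$, we therefore have $\ip{[g]}{\eta}=\pm g(\zeta)$. Hence
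$$(\ell-\ev_\zeta)(g^2)=\|[g]\|^2-\ip{[g]}{\eta}^2 .$$
So $\ell-\ev_\zeta$ is positive, and $\dim H(\ell-\ev_\zeta)=\dim H(\ell)-1$.

{\it Step 2.} Now let $\ell$ be the homogenization of $L$. Then $r_d(L)=\dim H(\ell)$, and $r_{d-1}(L)$ is the dimension of the image of $x_0R_{d-1}$ in $H(\ell)$. Repeating Step 1 as long as there is an atom, we obtain
\begin{equation}\label{eq_peel}
\ell=\sum_{i=1}^{s+t}\ev_{\zeta_i}+\ell_0,\qquad \dim H(\ell)=s+t+\dim H(\ell_0),
\end{equation}
where $\ell_0$ is positive and its flat map has no atom. We number the points so that $x_0(\zeta_i)\neq0$ for $i\leq s$ and $x_0(\zeta_i)=0$ for $i>s$. Let $k_0$ be the excess of the flat map of $\ell_0$. By Theorem \ref{thm_flat},
\begin{equation}\label{eq_A0}
\dim A(\ell_0)\leq c_dk_0 .
\end{equation}

Sending $g\in R_d$ to its values at the $\zeta_i$ and its class in $H(\ell_0)$ gives an isometric embedding
\begin{equation}\label{eq_iso}
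H(\ell)\longrightarrow \R^s\oplus\R^t\oplus H(\ell_0).
\end{equation}
It is an isomorphism by \eqref{eq_peel}. In particular, no two of the $\zeta_i$ are proportional. The image of $x_0R_{d-1}$ lies in $\R^s\oplus0\oplus x_0B(\ell_0)$. Thus $r_{d-1}(L)\leq s+\dim B(\ell_0)$, which means that
\begin{equation}\label{eq_k}
k\geq t+k_0 .
\end{equation}

{\it Step 3.} For $i\leq s$, the functional $\ev_{\zeta_i}$ dehomogenizes to $\lambda_i\delta_{z_i}$ with $\lambda_i=x_0(\zeta_i)^{2d}$. Let $L'$ be the dehomogenization of $\ell_0+\sum_{i>s}\ev_{\zeta_i}$. Part (a) follows because \eqref{eq_iso} is an isomorphism.

Let $W\subseteq R_1\cong\mathcal{P}_1$ consist of the elements of $I(\ell_0)_1$ that vanish at all $\zeta_i$ with $i>s$. Then $L'(wq)=0$ for $w\in W$ and $q\in\mathcal{P}_{2d-1}$. By \eqref{eq_A0} and \eqref{eq_k}, the codimension of $W$ is at most $c_dk_0+t\leq c_dk$. This proves (b).

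Finally, $W$ lies in the kernel of $M_1(L')$, so $r_1(L')\leq c_dk$. Hence the matrix $M_1(L)-M_1(L')=\sum_i\lambda_i(1,z_i)^T(1,z_i)$ has rank at least $r_1(L)-c_dk$. This proves (c).
\hfill$\Box$

\subsection{Sharpness}\

\bigskip

\begin{prop}\label{prop_sharp}
Let $d\geq2$ and $k\geq1$, with $k$ even if $d=2$. Put $n=c_dk-1$. There is a positive functional $L$ on $\mathcal{P}_{2d}$ with $r_d(L)-r_{d-1}(L)=k$ and $r_1(L)=c_dk$, such that $L-\lambda\delta_z$ is not positive for any $\lambda>0$ and $z\in\R^n$.
\end{prop}

For this $L$ we must have $s=0$ and $W=0$ in Theorem \ref{thm_main}. So the bounds in (b) and (c) are attained.

\begin{proof}
Let $\ell_*$ be the functional of Theorem \ref{thm_bl}. From the Hilbert function of a complete intersection, the dimensions of $A(\ell_*)$, $B(\ell_*)$, $H(\ell_*)$ are
$$(3,\ 3d-3,\ 3d-2)\ \text{ if } d\geq3,\qquad (4,\ 4,\ 6)\ \text{ if } d=2 .$$
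Moreover, the forms in $I(\ell_*)_d$ have no common zero except the origin.

Divide the $n+1$ variables into $k$ groups of three if $d\geq3$, and into $k/2$ groups of four if $d=2$. For $F\in R_{2d}$, let $F_j$ be obtained by setting all variables outside the $j$-th group equal to zero, and put $\ell(F)=\sum_j\ell_*(F_j)$. Then $\ell$ is positive, and $I(\ell)$ contains every monomial that involves two groups. So each of $A(\ell)$, $B(\ell)$, $H(\ell)$ is a direct sum of copies of the corresponding space for $\ell_*$. In particular, $I(\ell)_1=0$ and the excess is $k$. Also, $I(\ell)_d$ contains $I(\ell_*)_d$ written in each group of variables, so it has no common zero except the origin.

By Lemma \ref{lemma_reg}, we can change coordinates so that multiplication by $x_0$ is injective on $B(\ell)$. Let $L$ be the dehomogenization of $\ell$. Then $r_{d-1}(L)=\dim B(\ell)$, so the rank increase is $k$.

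Suppose that $g\in R_{j-1}$ and $x_0g\in I(\ell)$, with $j\leq d$. Then $gR_{d-j}\subseteq I(\ell)_{d-1}$ by the choice of $x_0$, and hence $g\in I(\ell)$. Applying this repeatedly, we see that $x_0^{d-1}v\notin I(\ell)$ for every nonzero $v\in R_1$. Thus $r_1(L)=n+1$.

If $L-\lambda\delta_z$ were positive with $\lambda>0$, then all forms in $I(\ell)_d$ would vanish at $(1,z)$. This is impossible.
\end{proof}

\subsection{Consequences}\

\bigskip

Consider the problem of minimizing $f\in\mathcal{P}_{2d}$ on the real zero set $X$ of polynomials $g_1,\dots,g_m\in\mathcal{P}_d$. The Lasserre relaxation of order $d$ (\cite{Las}) minimizes $L(f)$ over the positive functionals $L$ on $\mathcal{P}_{2d}$ such that $L(1)=1$ and $L(g_jq)=0$ whenever $\deg(g_jq)\leq2d$. Its value $\rho$ is at most $\inf_Xf$.

\begin{cor}\label{cor_opt}
Let $L$ be an optimal solution of the relaxation, and suppose that
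$$r_1(L)>c_d\,\big(r_d(L)-r_{d-1}(L)\big).$$
Then $\rho=\min_Xf$. Moreover, $s\geq1$ in Theorem \ref{thm_main}, and each $z_i$ is a global minimizer.
\end{cor}

\begin{proof}
We have $s\geq1$ by part (c). Let $z=z_i$. Since $L(g_j^2)=0$ for all $j$, we have $z\in X$. For small $\varepsilon>0$ the functional $(L-\varepsilon\delta_z)/(1-\varepsilon)$ is feasible. Hence $\rho-\varepsilon f(z)\geq(1-\varepsilon)\rho$, that is, $f(z)\leq\rho\leq\inf_Xf$.
\end{proof}

Next we extend Cartan's theorem. In geometric terms, the corollary below applies to the second fundamental form of a flat $m$-dimensional submanifold of Euclidean space, at a point where the relative nullity is zero and the first normal space has dimension $p$.

\begin{cor}\label{cor_cartan}
Let $V\times V\to H$ be a nondegenerate symmetric flat map, with $\dim V=m$ and $\dim H=p$. Then $H$ contains an orthonormal set of at least $3m-2p$ atoms. This bound is optimal whenever $m\leq p\leq 3m/2$ and $p-m$ is even.
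\end{cor}

\begin{proof}
Identify $V$ with $R_1$. The expression $\ip{ab}{a'b'}$ is symmetric in all four arguments, so it defines a positive functional $\ell$ on $R_4$ with $H(\ell)\cong H$. Apply \eqref{eq_peel} and put $u=s+t$. Under \eqref{eq_iso}, the coordinate vectors of $\R^u$ are orthonormal atoms. The space $V$ injects into $\R^u\oplus A(\ell_0)$, so $m\leq u+\dim A(\ell_0)$. Since $p=u+\dim A(\ell_0)+k_0$, we get $k_0\leq p-m$. By \eqref{eq_A0},
$$u\geq m-2k_0\geq3m-2p.$$

For optimality, take the sum, in disjoint sets of variables, of $(p-m)/2$ copies of the quartic functional of Theorem \ref{thm_bl} and $3m-2p$ point evaluations. These points are the only projective zeros of $I(\ell)_2$. By Step 1 above, there are no other atoms, up to sign.
\end{proof}

\begin{example}
Let $k=1$. If $d\geq3$, Theorem \ref{thm_main} says that quasi-flat data in any number of variables consist of point masses and a remainder that lives on a projective plane.

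If $d=2$, then $\ell_0=0$ in \eqref{eq_peel}. Indeed, otherwise \eqref{eq_A0} and \eqref{eq_k} give $k_0=1$ and $\dim A(\ell_0)\leq2$. This forces $\dim A(\ell_0)=2$ and $H(\ell_0)=\operatorname{Sym}^2A(\ell_0)$, and such a map has atoms. So $\ell$ is a sum of $r_2(L)$ point evaluations, at most one of which is at infinity.
\end{example}

\section{Flat bilinear maps}\label{sec_flat}

This section and the next are devoted to the proof of Theorem \ref{thm_flat}. They use two lemmas on flat maps, which are proved in Section \ref{sec_aux}.

\subsection{Basic setup}\

\bigskip

Let $A\times B\to H$ be a flat map. Its restriction to any pair of subspaces is again flat. We say that a pair of subspaces $(A',B')$ \emph{has no zero divisors} if $ab\neq0$ for all nonzero $a\in A'$ and $b\in B'$. Zero divisors are useful because they force orthogonality.

\begin{lemma}\label{lemma_orth}
If $A'B'=0$, then $A'B$ is orthogonal to $AB'$.
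\end{lemma}

\begin{proof}
For $a'\in A'$, $b'\in B'$, $a\in A$ and $b\in B$, we have $\ip{a'b}{ab'}=\ip{a'b'}{ab}=0$.
\end{proof}

\subsection{Staircases}\label{sec_stair}\

\bigskip

\begin{definition}
A \emph{staircase} is a pair of decompositions into nonzero subspaces,
$$A=A_1\oplus\dots\oplus A_m,\qquad B=B_1\oplus\dots\oplus B_m,$$
such that $A_iB_j=0$ for $i<j$, and each pair $(A_i,B_i)$ has no zero divisors.
\end{definition}

\begin{lemma}\label{lemma_stair}
Every regular flat map with $A\neq0$ has a staircase.
\end{lemma}

\begin{proof}
We use induction on $\dim A$. If $(A,B)$ has no zero divisors, take $m=1$. Otherwise, choose $a\neq0$ that annihilates a nonzero element of $B$, and put
$$B''=\{b\in B: ab=0\},\qquad A'=\{a'\in A: a'B''=0\}.$$
Both spaces are nonzero, and both are proper by regularity. Since $a\in A'$, each of them is the full annihilator of the other. Choose complements, so that $A=A'\oplus A''$ and $B=B'\oplus B''$.

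The restriction to $(A',B')$ is regular. Indeed, an element of $A'$ that annihilates $B'$ annihilates $B$, and an element of $B'$ that is annihilated by $A'$ lies in $B''$. In the same way, the restriction to $(A'',B'')$ is regular. By induction, both pairs have staircases. Since $A'B''=0$, the first followed by the second is a staircase for $(A,B)$.
\end{proof}

From now on, the map is nondegenerate of excess $k$, with $A\neq0$, and a staircase is fixed. We put
$$\alpha_i=\dim A_i,\qquad\beta_i=\dim B_i,\qquad H_i=A_iB_i,\qquad F_i=(A_1+\dots+A_i)B.$$
Thus $0=F_0\subseteq F_1\subseteq\dots\subseteq F_m=H$, and $H_i\subseteq F_i$. Since $(A_1+\dots+A_{i-1})B_i=0$, Lemma \ref{lemma_orth} gives
\begin{equation}\label{eq_orth}
F_{i-1}\perp AB_i .
\end{equation}
In particular, $H_i\perp F_{i-1}$, so the spaces $H_i$ are mutually orthogonal. We denote the orthogonal projection onto $H_i$ by $\pi_i$.

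We divide the excess among the steps by setting
$$e_i=\dim F_i-\dim F_{i-1}-\beta_i .$$

\begin{lemma}\label{lemma_count}
We have $\sum_ie_i=k$, and $e_i\geq\alpha_i-1\geq0$ for all $i$. If $e_i=\alpha_i-1$, then $F_i=F_{i-1}\oplus H_i$.
\end{lemma}

\begin{proof}
The sum telescopes to $\dim H-\dim B$. By \eqref{eq_orth} and Lemma \ref{lemma_hopf},
$$\dim F_i-\dim F_{i-1}\geq\dim H_i\geq\alpha_i+\beta_i-1 .$$
This gives the inequality and the statement about equality.
\end{proof}

\subsection{Tight steps}\label{sec_tight}\

\bigskip

We call the step $i$ \emph{tight} if $e_i=\alpha_i-1$. At a tight step, the $H_i$-component of an arbitrary product is determined by products that have one factor in $A_i$ or $B_i$.

\begin{lemma}\label{lemma_tight}
Let $i$ be tight. For all $a\in A_i$, $b\in B_i$, $v\in A$ and $f\in B$,
\begin{equation}\label{eq_tight}
\ip{vf}{ab}=\ip{\pi_i(vb)}{\pi_i(af)}.
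\end{equation}
\end{lemma}

\begin{proof}
By flatness, the left side equals $\ip{vb}{af}$. We have $af\in F_i=F_{i-1}\oplus H_i$, and $vb\perp F_{i-1}$ by \eqref{eq_orth}.
\end{proof}

Suppose now that $i$ is tight and $\alpha_i=1$. Write $A_i=\R a$. Then $b\mapsto ab$ is an isomorphism from $B_i$ to $H_i$. We define a linear map $\sigma_i:B\to H_i$, and operators $T_i(v)$ on $H_i$ depending linearly on $v\in A$, by
$$\sigma_i(f)=\pi_i(af),\qquad T_i(v)(ab)=\pi_i(vb)\quad(b\in B_i).$$

\begin{lemma}\label{lemma_ops}
Let $i$ be tight, with $A_i=\R a$.
\begin{enumerate}
\item[(a)] The map $\sigma_i$ is an isomorphism on $B_i$, and it vanishes on $B_j$ for $j>i$.
\item[(b)] Each $T_i(v)$ is self-adjoint, and $T_i(a)$ is the identity.
\item[(c)] For all $v\in A$ and $f\in B$, we have $\pi_i(vf)=T_i(v)\sigma_i(f)$.
\item[(d)] If the operators $T_i(v)$, $v\in A$, commute with one another, then there is an atom.
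\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the second claim in (b) follow from the definitions. For $b,b'\in B_i$, flatness gives
$$\ip{T_i(v)(ab)}{ab'}=\ip{vb}{ab'}=\ip{vb'}{ab}=\ip{T_i(v)(ab')}{ab},$$
which proves (b). By \eqref{eq_tight} and (b),
$$\ip{vf}{ab}=\ip{T_i(v)(ab)}{\sigma_i(f)}=\ip{T_i(v)\sigma_i(f)}{ab}$$
for all $b\in B_i$. This proves (c).

Commuting self-adjoint operators have a common unit eigenvector $\eta\in H_i$, say $T_i(v)\eta=\lambda(v)\eta$ with $\lambda\in A^*$. By (b) and (c), we get $\ip{vf}{\eta}=\lambda(v)\ip{\sigma_i(f)}{\eta}$. So $\eta$ is an atom.
\end{proof}

\begin{remark}\label{rmk_swap}
Equations \eqref{eq_flat} and \eqref{eq_tight} are unchanged when the roles of $A$ and $B$ are exchanged. So the same construction works at a tight step with $B_i=\R b$. It gives a surjection $\sigma'_i:A\to H_i$, $v\mapsto\pi_i(vb)$, and self-adjoint operators $T'_i(f)$ on $H_i$, with $T'_i(b)$ the identity and $\pi_i(vf)=T'_i(f)\sigma'_i(v)$. If these operators commute, then there is an atom.
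\end{remark}

\section{Main results}\label{sec_main}

\subsection{The strategy}\

\bigskip

We keep the setting of Section \ref{sec_stair}, and we assume that there is no atom. (For $A=0$, Theorem \ref{thm_flat} is trivial.) By Lemma \ref{lemma_count},
\begin{equation}\label{eq_budget}
\dim A-k=\sum_i(\alpha_i-e_i)\leq\#\{\text{tight steps}\}.
\end{equation}
So we must show that there are few tight steps.

In the general case, the steps with $e_i\geq1$ are paid for by the excess, and the difficulty lies with the steps where $e_i=0$. Each of these has a nonzero commutator. Flatness says that all these commutators must be cancelled by the rest of $H$, and there is room for only $k$ of them. In the symmetric case we argue differently: small tight steps cannot occur at all.

\subsection{The general case}\

\bigskip

Let $J=\{i: e_i=0\}$. By Lemma \ref{lemma_count}, every $i\in J$ is tight and has $\alpha_i=1$. The proof below bounds the rank of a commutator by twice a number of extra dimensions. This idea also underlies M\"oller's lower bound for cubature formulas (\cite{Moe}; see also \cite{DST}).

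\begin{prop}\label{prop_J}
If there is no atom, then $|J|\leq k$.
\end{prop}

\begin{proof}
{\it Step 1.} By Lemma \ref{lemma_ops}(d), for each $i\in J$ the commutator
$$C_i=T_i(v)T_i(w)-T_i(w)T_i(v)$$
is nonzero on a nonempty Zariski open set of pairs $(v,w)\in A\times A$. Using Lemma \ref{lemma_reg}, we can therefore fix a pair for which all the $C_i$ are nonzero and multiplication by $v$ is injective on $B$. Each $C_i$ is skew-adjoint, so its rank is at least $2$.

Define an alternating form on $B$ by
$$\omega(f,g)=\sum_{i\in J}\ip{\sigma_i(f)}{C_i\sigma_i(g)} .$$
Let $\sigma=(\sigma_i)_{i\in J}:B\to\bigoplus_{i\in J}H_i$. By Lemma \ref{lemma_ops}(a), the restriction of $\sigma$ to $\bigoplus_{i\in J}B_i$ is block triangular with invertible diagonal blocks. So $\sigma$ is surjective, and
\begin{equation}\label{eq_lower}
\rk\omega=\sum_{i\in J}\rk C_i\geq2|J| .
\end{equation}

{\it Step 2.} Let $B'=\ker\sigma$. Let $H'$ be the orthogonal complement of $\bigoplus_{i\in J}H_i$ in $H$, and let $\pi'$ be the orthogonal projection onto it. Since $\sigma$ is surjective,
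$$\dim H'-\dim B'=\dim H-\dim B=k .$$
Give $H'\oplus H'$ the symplectic form $\Omega\big((x,y),(x',y')\big)=\ip{x}{y'}-\ip{y}{x'}$, and define
$$\Phi:B\to H'\oplus H',\qquad\Phi(f)=\big(\pi'(vf),\ \pi'(wf)\big).$$
By flatness, $\ip{vf}{wg}-\ip{wf}{vg}=0$ for all $f,g\in B$. Expand this identity along the orthogonal decomposition $H=\bigoplus_{i\in J}H_i\oplus H'$. By Lemma \ref{lemma_ops}(b) and (c), the summand $H_i$ contributes $\ip{\sigma_i(f)}{C_i\sigma_i(g)}$. Hence
\begin{equation}\label{eq_cancel}
\omega(f,g)=-\Omega\big(\Phi(f),\Phi(g)\big).
\end{equation}

{\it Step 3.} If $f\in B'$, then $vf\in H'$ by Lemma \ref{lemma_ops}(c). Since multiplication by $v$ is injective, $\Phi$ is injective on $B'$. The space $B'$ lies in the radical of $\omega$. By \eqref{eq_cancel}, $\Phi(B)$ is therefore contained in the $\Omega$-orthogonal complement of $\Phi(B')$, so that
$$\dim\Phi(B)\leq2\dim H'-\dim B' .$$
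Again by \eqref{eq_cancel}, $\omega$ is the pullback of a form on $\Phi(B)/\Phi(B')$. Thus
$$\rk\omega\leq2\dim H'-2\dim B'=2k .$$
Together with \eqref{eq_lower}, this gives $|J|\leq k$.
\end{proof}

{\it Proof of Theorem \ref{thm_flat}(a).} If $i\in J$, then $\alpha_i=1$. If $i\notin J$, then $\alpha_i\leq e_i+1\leq2e_i$. By Lemma \ref{lemma_count} and Proposition \ref{prop_J},
$$\dim A=\sum_i\alpha_i\leq|J|+2\sum_ie_i\leq3k .$$
\hfill$\Box$

\subsection{The symmetric case}\

\bigskip

\begin{prop}\label{prop_sym}
If the map is symmetric and has no atom, then $\alpha_i+\beta_i\geq4$ at every tight step.
\end{prop}

\begin{proof}
This is clear if $\alpha_i\geq2$ and $\beta_i\geq2$. Suppose that $\alpha_i=1$, so that $\dim H_i=\beta_i$. By Lemma \ref{lemma_ops}(c) and symmetry,
$$T_i(v)\sigma_i(f)=T_i(f)\sigma_i(v)\qquad\text{for all }v,f\in A.$$
Since $\sigma_i$ is surjective, $\sigma_i(v)=0$ implies $T_i(v)=0$. So the operators $T_i(v)$ form a space of dimension at most $\beta_i$, and this space contains the identity. If $\beta_i\leq2$, they commute, and Lemma \ref{lemma_ops}(d) gives an atom. Hence $\beta_i\geq3$.

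If $\beta_i=1$, the same argument with the operators of Remark \ref{rmk_swap} shows that $\alpha_i\geq3$.
\end{proof}

{\it Proof of Theorem \ref{thm_flat}(b).} We have $\sum_i(\alpha_i+\beta_i)=2\dim A$. By Proposition \ref{prop_sym}, there are at most $\frac12\dim A$ tight steps. Now \eqref{eq_budget} gives $\dim A-k\leq\frac12\dim A$, that is, $\dim A\leq2k$.
\hfill$\Box$

\subsection{Auxiliary results}\label{sec_aux}\

\bigskip

The first lemma is the argument behind the Chern--Kuiper inequality (\cite{CK}), in the form given by Moore (\cite{Mo}). We include the short proof.

\begin{lemma}\label{lemma_reg}
Let $A\times B\to H$ be a regular flat map. For all $a$ in a nonempty Zariski open subset of $A$, the map $b\mapsto ab$ is injective.
\end{lemma}

\begin{proof}
The elements $a$ for which $r=\dim aB$ is maximal form a nonempty Zariski open set. Take such an $a$, choose a basis $ab_1,\dots,ab_r$ of $aB$, and suppose that $ab=0$. For $a'\in A$ and $\tau\neq0$, we have $(a+\tau a')b=\tau a'b$. By maximality of $r$,
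$$a'b\wedge(a+\tau a')b_1\wedge\dots\wedge(a+\tau a')b_r=0 .$$
Letting $\tau\to0$, we get $a'b\in aB$. On the other hand, $a'b\perp aB$ by Lemma \ref{lemma_orth}. Hence $Ab=0$, and $b=0$ by regularity.
\end{proof}

The second lemma is the inequality of Hopf (\cite{Ho}). For arbitrary bilinear maps it holds over $\mathbb{C}$ but not over $\R$. Flatness lets us pass from one field to the other.

\begin{lemma}\label{lemma_hopf}
Let $A\times B\to H$ be a flat map with $A,B\neq0$. If $(A,B)$ has no zero divisors, then $\dim AB\geq\dim A+\dim B-1$.
\end{lemma}

\begin{proof}
Suppose that $\dim AB\leq\dim A+\dim B-2$. Extend the product and the inner product complex bilinearly. The condition $ab=0$ cuts the Segre variety $\mathbb{P}(A_{\mathbb{C}})\times\mathbb{P}(B_{\mathbb{C}})$ by $\dim AB$ hyperplanes. This number does not exceed the dimension of the variety. So there are nonzero $a\in A_{\mathbb{C}}$ and $b\in B_{\mathbb{C}}$ with $ab=0$. By flatness,
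$$\|a\bar b\|^2=\ip{a\bar b}{\bar ab}=\ip{ab}{\bar a\bar b}=0 .$$
Thus $ab=a\bar b=0$. It follows that the real and imaginary parts of $a$ annihilate the real and imaginary parts of $b$. This gives a pair of nonzero real vectors with product zero, a contradiction.
\end{proof}

\end{document}
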